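\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{definition}
\declaretheorem[sibling=theorem]{conjecture}
\crefname{conjecture}{Conjecture}{Conjectures}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Dense Minimal Temporal Graphs without Temporal Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph gives each edge a time. It is temporally connected if every vertex can reach every other along edges with increasing times. Such a graph can have $\Theta(n^2)$ edges while being minimal, so that no edge can be spared. It can also have $\Theta(n^2)$ edges while being acyclic, so that no vertex can leave and return to itself. Carnevale, Casteigts and Schindl conjectured that the two properties together force $O(n\log n)$ edges, a bound attained by the hypercube.

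We disprove this conjecture by constructing minimal acyclic temporally connected graphs with $\Omega(n^{3/2})$ edges. More generally, when all times are at most $L$ and $\log_2 n+3\le L\le\sqrt n$, we show that the largest such graph has $\Theta(nL)$ edges, for all large $n$ divisible by $12$. The main tool is a completion theorem, which extends any acyclic temporal graph to a temporally connected one with linearly many vertices, creating no cycle and keeping prescribed edges necessary.
\end{abstract}

\section{Introduction}

Temporal graphs model networks whose links are available only at particular times. One of the first questions asked about them, by Kempe, Kleinberg and Kumar \cite{KKK02}, is how many edges are needed to preserve connectivity. In a static graph a spanning tree suffices. In a temporal graph on $n$ vertices the answer depends on the class of graphs considered:
\begin{itemize}
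\item In general, $\Omega(n^2)$ edges can be necessary \cite{AF16}, even if each edge has one time and adjacent edges have different times \cite{CCS24}.
\item If the underlying graph is complete, then $O(n\log n)$ edges suffice \cite{CPS21}.
\item If each ordered pair of vertices is joined by exactly one time-respecting walk, then every edge is necessary but there are only $O(n\log n)$ edges \cite{CCS26}. The hypercube, with edges timed by direction, attains this bound \cite{KKK02}.
\end{itemize}

We describe our setting informally here and formally in \Cref{sec:prelim}. Each edge has one time, called its label, and adjacent edges have different labels. A \textbf{temporal walk} is a walk whose labels increase. A graph is \textbf{temporally connected} if there is a temporal walk from every vertex to every other, and it is \textbf{minimal} if deleting any edge destroys this property. It is \textbf{acyclic} if no nonempty temporal walk ends where it started. Its \textbf{lifetime} is its largest label.

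Acyclic temporally connected graphs first appeared in the study of gossip. They are the calling schemes in which everyone learns everything and nobody hears their own information back \cite{West82a}. Schemes with unique walks, in which nobody hears anything twice, are a special case \cite{West82b,Seress86}.

Carnevale, Casteigts and Schindl \cite{CCS26} recently studied how these properties interact. Unique walks imply both minimality and acyclicity, and neither of these alone implies sparsity. The minimal graphs of \cite{AF16,CCS24} are dense, and so are the acyclic complete bipartite graphs of \cite{CCS26}. However, the former contain large cliques, and every triangle is a temporal cycle. The latter have many redundant edges. This led to the following conjecture.

\begin{conjecture}[{\cite[Conjecture 3.39]{CCS26}}]\label{conj:main}
Every minimal acyclic temporally connected graph on $n$ vertices has $O(n\log n)$ edges.
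\end{conjecture}

\noindent Equivalently, every acyclic temporally connected graph would have a \textbf{spanner}, that is, a temporally connected spanning subgraph, with $O(n\log n)$ edges. To our knowledge, no minimal acyclic example with $\omega(n\log n)$ edges was known.

\subsection{Our Contributions}

We show that \Cref{conj:main} fails by a polynomial factor.

\begin{theorem}[Dense Minimal Acyclic Graphs---Simplified]\label{thm:simple}
For every sufficiently large $n$ divisible by $12$, there is a minimal acyclic temporally connected graph with $n$ vertices and $\Omega(n^{3/2})$ edges.
\end{theorem}

\noindent The graphs in this theorem have lifetime at most $\sqrt n$, and for that lifetime they are optimal up to a constant factor.

The proof has two parts. The first ignores connectivity and asks only that some designated \emph{terminal pairs} remain joined. Call an edge \emph{critical} if it lies on every temporal walk from the first vertex of some pair to the second. As in Axiotis and Fotakis \cite{AF16}, we make edges critical by running edge-disjoint paths one after another, each between its own two terminals. Their paths decompose a clique. We arrange ours in a grid, so that two paths can meet only if they share a row or a column, and this rules out temporal cycles.

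\begin{restatable}[Many Critical Edges]{theorem}{core}\label{thm:core}
For every integer $q\ge1$ there is an acyclic temporal graph with $4q^2$ vertices, lifetime at most $6q-3$ and $q^2$ terminal pairs, which has $q^2(2q+1)$ edges, all of them critical.
\end{restatable}

It remains to connect all the other pairs of vertices, and here acyclicity is the obstacle. The easy way to connect many pairs is to route them through a hub. But if a vertex sends to a hub early and hears from it late, then it lies on a temporal cycle. We need added edges that carry each vertex's information to everyone except that vertex. They must also give no terminal pair a second route. Our second theorem shows that this is always possible.

\begin{theorem}[Acyclic Completion---Simplified]\label{thm:completionSimple}
Every acyclic temporal graph $H$ with $h$ vertices and any set of terminal pairs is an induced subgraph, up to a shift of labels, of an acyclic temporally connected graph $G$ with $O(h)$ vertices. Moreover, $G$ can be chosen so that each of its spanners contains every critical edge of $H$.
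\end{theorem}

\noindent In the completion, vertices exchange information in groups of six at the very beginning, and in different groups of six at the very end. Opening a schedule with small groups is a familiar device in gossip constructions (see e.g.\ \cite{West82b}). In between, we must join every opening group to every closing group. Acyclicity requires that two groups which share a vertex be joined \emph{only} by waiting at that vertex. We meet both requirements using the graphs behind Kn\"odel's gossip scheme \cite{Knodel75}, and we leave one connection per opening group to be supplied by a padded copy of $H$.

Both parts use few labels, which gives a tight bound in terms of the lifetime. A graph of lifetime $L$ has at most $nL/2$ edges, since each label forms a matching. It can be temporally connected only if $L\ge\log_2 n$, since the set reached from a vertex at most doubles with each label. \Cref{thm:main} shows that minimal acyclic graphs attain $\Omega(nL)$ edges for every $L$ from $\log_2 n+3$ to $\sqrt n$. We do not determine the maximum for larger lifetimes. With no restriction on the lifetime it lies between $\Omega(n^{3/2})$ and $O(n^2)$. \Cref{thm:completion} and \Cref{thm:main} are the full versions of \Cref{thm:completionSimple} and \Cref{thm:simple}.

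\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions, which agree with those of \cite{CCS26}.

\subsection{Temporal Graphs and Walks}

\paragraph{Temporal Graphs.} A \emph{temporal graph} is a finite simple undirected graph with a positive integer \emph{label} on each edge, such that edges sharing a vertex have different labels. These are called \emph{happy} graphs in \cite{CCS24,CCS26}. The \emph{lifetime} $L(G)$ is the largest label of $G$, or $0$ if $G$ has no edges. Subgraphs keep their labels. Adding the same constant to all labels changes none of the notions below except the lifetime.

\paragraph{Temporal Walks.} A \emph{temporal walk} is a walk whose labels strictly increase. We allow the \emph{empty} walk at a vertex, and we say that $u$ \emph{reaches} $v$ if there is a temporal walk from $u$ to $v$. A \emph{temporal cycle} is a nonempty closed temporal walk. A graph with no temporal cycle is \emph{acyclic}.

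A temporal walk uses each label at most once, and so it uses each edge at most once. Hence a vertex meets an even number of the walk's edges, unless the walk is not closed and the vertex is one of its two ends. We call this the \emph{parity rule}. In particular, no temporal cycle visits a vertex of degree one.

\subsection{Connectivity, Spanners and Critical Edges}

We next define the graphs that \Cref{conj:main} concerns.

\begin{definition}[Connectivity and Minimality]
A temporal graph is \emph{temporally connected} if every vertex reaches every vertex. A \emph{spanner} of it is a temporally connected spanning subgraph. It is \emph{minimal} if its only spanner is itself.
\end{definition}

\noindent Deleting edges for as long as connectivity survives shows that every temporally connected graph has a minimal spanner. If the graph is acyclic, then so is this spanner. It is therefore enough to construct an acyclic graph in which many edges belong to every spanner. We obtain such edges from the following notion.

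\begin{definition}[Terminal Pairs and Critical Edges]
\emph{Terminal pairs} of a temporal graph are pairs $(s_1,t_1),\dots,(s_p,t_p)$ of $2p$ distinct vertices such that $s_k$ reaches $t_k$ for each $k$. An edge is \emph{critical} if, for some $k$, it lies on every temporal walk from $s_k$ to $t_k$.
\end{definition}

\section{Acyclic Graphs with Many Critical Edges}\label{sec:core}

In this section we prove the following.
\core*
\noindent The graph is a union of $q^2$ paths indexed by the cells of a grid. We show that temporal walks move monotonically through the grid, and we deduce both criticality and acyclicity from this.

\subsection{The Path Grid}

\begin{definition}[Path Grid]\label{def:grid}
For $0\le i,j<q$ and $1\le x\le q$, the graph $H_q$ has \emph{row vertices} $r_{i,x}$, \emph{column vertices} $c_{j,x}$ and terminals $s_{ij}$ and $t_{ij}$. It is the union of the paths
\[
P_{ij}=(s_{ij},\ r_{i,1},\ c_{j,1},\ r_{i,2},\ c_{j,2},\ \dots,\ r_{i,q},\ c_{j,q},\ t_{ij}).
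\]
For $1\le m\le 2q+1$, the $m$-th edge of $P_{ij}$ has label $2(i+j)+m$. The terminal pairs are the pairs $(s_{ij},t_{ij})$.
\end{definition}

\noindent The endpoints of an edge determine $i$ and $j$, so the paths are edge-disjoint. We call $(i,j)$ the \emph{cell} of each edge of $P_{ij}$. The two edges of $P_{ij}$ at a row or column vertex have the labels
\begin{equation}\label{eq:labels}
\begin{aligned}
&2(i+j+x)-1 \quad\text{and}\quad 2(i+j+x) &&\text{at } r_{i,x},\\
&2(i+j+x) \quad\text{and}\quad 2(i+j+x)+1 &&\text{at } c_{j,x}.
\end{aligned}
\end{equation}
Terminals have degree one. Thus the labels at each vertex are distinct, and $H_q$ is a temporal graph. It has $4q^2$ vertices, $q^2(2q+1)$ edges and lifetime $6q-3$.

\subsection{Monotonicity Lemma}

\begin{lemma}[Monotonicity Lemma]\label{lem:mono}
Along any temporal walk in $H_q$, both coordinates of the cell are nondecreasing.
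\end{lemma}
\begin{proof}
Consider two consecutive edges of the walk, with cells $(i,j)$ and then $(i',j')$. Their common vertex has degree at least two, so it is not a terminal. If it is a row vertex, then $i'=i$. By \eqref{eq:labels}, $j'<j$ would give the second edge a smaller label than the first, so $j'\ge j$. If it is a column vertex, then $j'=j$, and the same argument gives $i'\ge i$.
\end{proof}

\subsection{Criticality and Acyclicity}

\begin{proof}[Proof of \Cref{thm:core}]
We take the graph $H_q$. The path $P_{ij}$ is a temporal walk from $s_{ij}$ to $t_{ij}$. Any temporal walk from $s_{ij}$ to $t_{ij}$ has its first and last edges in cell $(i,j)$. By \Cref{lem:mono} all of its edges are in this cell, so it is $P_{ij}$. Hence every edge is critical.

Now suppose that $C$ is a temporal cycle. It visits no terminal, so it alternates between row and column vertices.

Suppose first that $C$ starts and ends at a row vertex $r_{i,x}$. The cells of its first and last edges have first coordinate $i$. By \Cref{lem:mono}, so do the cells of all its edges. A column vertex $c_{j,y}$ has only two edges with first coordinate $i$, namely its two edges on $P_{ij}$. If $C$ passes through $c_{j,y}$, it must use these edges in increasing order of label. It therefore arrives from $r_{i,y}$ and leaves to $r_{i,y+1}$. So the second index of the current row vertex grows by one every two steps, and $C$ cannot return to $r_{i,x}$.

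Suppose instead that $C$ starts and ends at a column vertex $c_{j,x}$. Then all of its cells have second coordinate $j$. Each passage through a row vertex $r_{i,y}$ uses the two edges of $P_{ij}$ at that vertex, and so it leads from $c_{j,y-1}$ to $c_{j,y}$. Again $C$ cannot close. Thus $H_q$ is acyclic.
\end{proof}

\section{Completing Acyclic Graphs}\label{sec:completion}

We now prove the completion theorem in its full form.

\begin{restatable}[Acyclic Completion]{theorem}{completion}\label{thm:completion}
Let $H$ be an acyclic temporal graph with $h$ vertices and $p$ terminal pairs, and let $N\ge\max\{4,\,3(h+2p)\}$ be an integer. There is an acyclic temporally connected graph $G$ with $12N$ vertices and
\[
L(G)\le 6+\max\{L(H)+3,\ \log_2 N\}
\]
that contains $H$ as an induced subgraph, up to a shift of labels. Every spanner of $G$ contains every critical edge of $H$.
\end{restatable}

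\noindent Since $2p\le h$, this implies \Cref{thm:completionSimple}. The proof combines three lemmas. The closing lemma reduces the task to one about walks between groups of vertices. The conveyor lemma supplies almost all of these walks. The pairing lemma modifies $H$ so that it can supply the rest.

\subsection{Closing Lemma}

Let $M$ be a temporal graph and $X$ a finite set, and let $\inn,\out\colon V(M)\to X$ be two maps. One should think of $\inn(v)$ and $\out(v)$ as the opening and closing groups of $v$. The \emph{signature} of a temporal walk of $M$ from $u$ to $v$ is the pair $(\inn(u),\out(v))$.

\begin{lemma}[Closing Lemma]\label{lem:closing}
Suppose that every element of $X$ has exactly six preimages under each of $\inn$ and $\out$, and that the following hold.
\begin{enumerate}
\item \textbf{Distinct:} the empty walks at different vertices have different signatures.
\item \textbf{Separated:} no nonempty temporal walk has the same signature as an empty walk.
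\item \textbf{Covering:} every element of $X\times X$ is the signature of some temporal walk.
\end{enumerate}
Then we can shift the labels of $M$ and add edges inside the sets $\inn^{-1}(x)$ and $\out^{-1}(x)$ to obtain an acyclic temporally connected graph $G$ with $L(G)\le L(M)+6$. Every temporal walk of $G$ from $u$ to $v$ contains a temporal walk of $M$ with signature $(\inn(u),\out(v))$.
\end{lemma}
\begin{proof}
Let $B$ be the complete bipartite graph on $\{a_i\}_{i\in\Z_3}$ and $\{b_i\}_{i\in\Z_3}$, where $a_ib_{i+\delta}$ has label $\delta+1$ for $\delta\in\{0,1,2\}$. A temporal cycle in a simple bipartite graph needs at least four labels, so $B$ is acyclic. A vertex of $B$ reaches the opposite side directly. It reaches the other two vertices of its own side by taking its edge of label $1$ and then an edge of label $2$ or $3$. So $B$ is temporally connected.

To build $G$, add $3$ to every label of $M$. On each set $\inn^{-1}(x)$, place a copy of $B$ with labels $1,2,3$. On each set $\out^{-1}(x)$, place a copy of $B$ with its labels increased by $L(M)+3$.

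No pair of vertices receives two edges. By Condition 1, two vertices cannot agree under both $\inn$ and $\out$. If $uv$ is an edge of $M$ and $\inn(u)=\inn(v)$, then the one-edge walk from $u$ to $v$ has the signature of the empty walk at $v$. If instead $\out(u)=\out(v)$, it has the signature of the empty walk at $u$. Condition 2 excludes both cases. The labels at each vertex are distinct, so $G$ is a temporal graph, and $L(G)\le L(M)+6$.

Any temporal walk of $G$ from $u$ to $v$ splits, according to its labels, into three possibly empty parts:
\begin{itemize}
\item a walk from $u$ to some $u'$ in the copy of $B$ on $\inn^{-1}(\inn(u))$;
\item a walk from $u'$ to some $v'$ in $M$;
\item a walk from $v'$ to $v$ in the copy of $B$ on $\out^{-1}(\out(v))$.
\end{itemize}
The middle part has signature $(\inn(u),\out(v))$, which proves the last claim of the lemma.

Conversely, given $u$ and $v$, Condition 3 provides a walk of $M$ with this signature. Since $B$ is temporally connected, it extends to a temporal walk from $u$ to $v$. So $G$ is temporally connected.

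Finally, consider a temporal walk of $G$ from $u$ to $u$. Its middle part has the signature of the empty walk at $u$. By Condition 2 the middle part is empty, and by Condition 1 we have $u'=v'=u$. The other two parts are then closed temporal walks in copies of $B$, so they are empty too. Hence $G$ is acyclic.
\end{proof}

\subsection{Conveyor Lemma}

When $X$ is an abelian group, we define the \emph{displacement} of a walk from $u$ to $v$ to be $\out(v)-\inn(u)$. The next graph realizes a whole interval of displacements, and it realizes the two ends of the interval only by empty walks. It is essentially a Kn\"odel graph \cite{Knodel75}.

\begin{lemma}[Conveyor Lemma]\label{lem:conveyor}
Let $0\le\alpha<\beta\le N-1$ be integers. There is a temporal graph $C(\alpha,\beta)$ of lifetime at most $\log_2 N$ on vertices $\{u_i,v_i:i\in\Z_N\}$ such that, under the maps
\[
\inn(u_i)=\inn(v_i)=i,\qquad \out(u_i)=i+\alpha,\qquad \out(v_i)=i+\beta,
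\]
the following holds for each $i\in\Z_N$. The set of displacements of the nonempty temporal walks starting in $\{u_i,v_i\}$ is exactly $\{\alpha+1,\dots,\beta-1\}$.
\end{lemma}
\begin{proof}
Put $T=\beta-\alpha$, and let $k\ge0$ be the integer with $2^k\le T<2^{k+1}$. Let $\tau_j=2^j-1$ for $0\le j\le k$, and let $\tau_{k+1}=T$. For each $i\in\Z_N$ and $1\le j\le k$, join $v_i$ to $u_{i+\tau_j}$ by an edge with label $j$. The numbers $\tau_j$ are distinct modulo $N$ and each label forms a perfect matching. So this is a temporal graph, and its lifetime is $k\le\log_2 N$.

For $0\le j\le k$, call the interval $[\tau_j,\tau_{j+1}]$ \emph{period $j$}, and let $d_j$ be its length. Then $d_j=2^j$ for $j<k$, and $1\le d_k\le2^k$. The subsets of $\{d_0,\dots,d_{k-1}\}$ have sums $0,\dots,2^k-1$. Since $d_k\le 2^k$, the sums $\sum_{j\in J}d_j$ over all $J\subseteq\{0,\dots,k\}$ take every value in $\{0,\dots,T\}$. As all $d_j$ are positive, the value $0$ arises only from the empty set and the value $T$ only from the full set.

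Imagine that a clock runs from $0$ to $T$. At clock time $\tau$, place $u_i$ at position $i$ and $v_i$ at position $i+\tau$ on the cycle $\Z_N$. For every vertex, $\inn$ is its initial position and $\out$ is its final position plus $\alpha$. The edges with label $j$ join exactly the pairs of vertices that share a position at clock time $\tau_j$.

A temporal walk starting in $\{u_i,v_i\}$ is therefore a traveller who starts at position $i$ and spends each period either standing on a $u$-vertex or moving on a $v$-vertex. Let $J$ be the set of periods spent moving. The walk uses an edge with label $j$ exactly when one of $j-1$ and $j$ is in $J$ and the other is not. Every set $J$ arises from exactly one such walk, and its displacement is
\[
\alpha+\sum_{j\in J}d_j .
\]
The walk is nonempty exactly when $J$ is neither empty nor full. These sets $J$ give exactly the displacements $\alpha+1,\dots,\beta-1$.
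\end{proof}

\subsection{Pairing Lemma}

We next pad $H$ so that every vertex has a partner, and so that critical edges are needed to travel between partners.

\begin{lemma}[Pairing Lemma]\label{lem:pairing}
Let $H$ be an acyclic temporal graph with $h$ vertices and $p$ terminal pairs. There is an acyclic temporal graph $H^+$ with $L(H^+)\le L(H)+3$ that contains $H$ as an induced subgraph, up to a shift of labels. Its vertices are partitioned into $h+2p$ \emph{couples} of size two such that:
\begin{enumerate}
\item \textbf{Mutual:} the two vertices of each couple reach each other.
\item \textbf{Forced:} for each critical edge $e$ of $H$, there is a couple $\{a,a'\}$ such that every temporal walk of $H^+$ from $a$ to $a'$ uses $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add $1$ to every label of $H$, and put $\Lambda=L(H)+2$. For each terminal pair $(s_k,t_k)$, add three new vertices $s_k',w_k,t_k'$ and the path
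\[
Q_k=(s_k,\ s_k',\ w_k,\ t_k',\ t_k)\qquad\text{with labels}\qquad 1,\ \Lambda,\ 1,\ \Lambda
\]
in this order. Then, for each $v\in V(H)\cup\{w_1,\dots,w_p\}$, add a new leaf $\bar v$ joined to $v$ by an edge with label $\Lambda+1$. The terminals are distinct, so each of the labels $1$, $\Lambda$ and $\Lambda+1$ forms a matching. The result is a temporal graph $H^+$ of lifetime at most $L(H)+3$. Its couples are the $h+p$ sets $\{v,\bar v\}$ and the $p$ sets $\{s_k',t_k'\}$.

We first check acyclicity. A temporal cycle visits none of the added leaves. If it used an edge of $Q_k$, then by the parity rule it would use all four, and so it would use label $1$ twice. Hence it lies in $H$, which is acyclic.

Next we check Property 1. The vertices $v$ and $\bar v$ are adjacent. The walk $(t_k',w_k,s_k')$ has labels $1,\Lambda$. The vertex $s_k'$ reaches $t_k'$ by stepping to $s_k$ at label $1$, following a temporal walk of $H$ to $t_k$, and stepping to $t_k'$ at label $\Lambda$.

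For Property 2, let $W$ be a temporal walk from $s_k'$ to $t_k'$. By the parity rule it visits none of the added leaves. As above, it uses no edge of $Q_\ell$ for $\ell\ne k$. It does not use $w_kt_k'$ either, because an edge with label $1$ can only be the first edge of $W$, and this edge does not contain $s_k'$. By the parity rule at $w_k$, it also avoids $s_k'w_k$. So $W$ consists of the edge $s_k's_k$, a temporal walk of $H$ from $s_k$ to $t_k$, and the edge $t_kt_k'$. It therefore uses every edge that is critical for $(s_k,t_k)$.
\end{proof}

\subsection{Assembling the Completion}

We now combine the three lemmas.
\completion*
\begin{proof}
Let $X=\Z_N\times\Z_2$, and call the set $\{(i,0),(i,1)\}$ \emph{block $i$}. We apply \Cref{lem:closing} to the disjoint union $M$ of the following graphs.

\emph{The padded graph.} Take $H^+$ from \Cref{lem:pairing}, and let $z=h+2p$. Identify its $z$ couples with the blocks $0,3,\dots,3(z-1)$. In every other block, join the two vertices by an edge with label $1$. This gives an acyclic graph $K$ with vertex set $X$, on which we let $\inn$ and $\out$ be the identity.

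\emph{Isolated vertices.} For each $x\in X$, take an isolated vertex $v$ with $\inn(v)=x$ and $\out(v)=x+(1,0)$.

\emph{Straight conveyors.} For each $a\in\Z_2$, take a copy of $C(2,N-1)$. Give $\inn$ and $\out$ the first coordinates from \Cref{lem:conveyor}, and give both the second coordinate $a$.

\emph{Twisted conveyors.} For each $a\in\Z_2$, take a copy of $C(1,N-1)$. Again use the first coordinates from \Cref{lem:conveyor}. Give $\inn$ the second coordinate $a$ and $\out$ the second coordinate $a+1$.

Each $x\in X$ has $1+1+2+2=6$ preimages under each of $\inn$ and $\out$. So $M$ has $12N$ vertices. Its lifetime is at most $\max\{L(H)+3,\log_2N\}$.

Consider a nonempty temporal walk in $K$. If it ends in the block where it started, then its displacement is $(0,1)$, because $K$ is acyclic. Otherwise it joins two different couples of $H^+$. Since $N\ge3z$, the indices of their blocks differ modulo $N$ by an element of $\{3,\dots,N-3\}$. Together with \Cref{lem:conveyor}, this gives the following table of possible displacements.
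\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Part of $M$ & Empty walks & Nonempty walks\\\hline
$K$ & $(0,0)$ & $(0,1)$, or $(\delta,b)$ with $3\le\delta\le N-3$, $b\in\Z_2$\\
isolated vertices & $(1,0)$ & none\\
straight conveyors & $(2,0)$, $(N-1,0)$ & $(\delta,0)$ with $3\le\delta\le N-2$\\
twisted conveyors & $(1,1)$, $(N-1,1)$ & $(\delta,1)$ with $2\le\delta\le N-2$
\end{tabular}
\end{center}

We verify the conditions of \Cref{lem:closing}. A signature is determined by its first entry and its displacement, and it determines both.
\begin{enumerate}
\item The empty walks at the six vertices of $\inn^{-1}(x)$ have the six displacements in the middle column. These are distinct because $N\ge4$.
\item No displacement in the middle column occurs in the right column.
\item Fix $x\in X$. The middle column gives six displacements starting from $\inn^{-1}(x)$. By \Cref{lem:conveyor}, the conveyors give every displacement listed in the last two rows of the right column. The only remaining element of $X$ is $(0,1)$. It is realized in $K$, where the two vertices of each block reach each other.
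\end{enumerate}

\Cref{lem:closing} now gives an acyclic temporally connected graph $G$ with $12N$ vertices and the claimed lifetime. Each set $\inn^{-1}(x)$ or $\out^{-1}(x)$ contains only one vertex of $K$. So no edge is added inside $K$, and $H$ is an induced subgraph of $G$.

Finally, let $e$ be a critical edge of $H$, and let $\{a,a'\}$ be the couple given by Property 2 of \Cref{lem:pairing}. Any spanner of $G$ contains a temporal walk from $a$ to $a'$. By \Cref{lem:closing}, this walk contains a temporal walk $W$ of $M$ with signature $(\inn(a),\out(a'))$. The displacement of $W$ is $(0,1)$, so the table shows that $W$ lies in $K$. Both maps are the identity on $K$, so $W$ runs from $a$ to $a'$. No edge of $K$ leaves $H^+$, so $W$ is a walk of $H^+$. Hence $W$ uses $e$, and the spanner contains $e$.
\end{proof}

\section{Existence of Dense Minimal Acyclic Graphs}\label{sec:main}

We now prove our main result for every lifetime in the stated range. Taking $L=\lfloor\sqrt n\rfloor$ gives \Cref{thm:simple}, and so disproves \Cref{conj:main}.

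\begin{theorem}[Dense Minimal Acyclic Graphs]\label{thm:main}
Let $n\ge2^{12}$ be divisible by $12$, and let $L$ be an integer with $\log_2n+3\le L\le\sqrt n$. The maximum number of edges in a minimal acyclic temporally connected graph with $n$ vertices and lifetime at most $L$ is at least $nL/6480$ and at most $nL/2$.
\end{theorem}
\begin{proof}
The upper bound holds because each label forms a matching.

For the lower bound, put
\[
N=\frac n{12},\qquad q=\left\lfloor\frac L{15}\right\rfloor,\qquad \kappa=\left\lfloor\frac n{216q^2}\right\rfloor .
\]
Since $L\ge15$, we have $q\ge1$ and $q\ge L/30$. Since $216q^2\le L^2\le n$, we have $\kappa\ge1$ and $\kappa\ge n/(432q^2)$.

Let $H$ be the disjoint union of $\kappa$ copies of the graph in \Cref{thm:core}. It is acyclic and has $h=4\kappa q^2$ vertices and $p=\kappa q^2$ terminal pairs. Thus $3(h+2p)=18\kappa q^2\le N$. \Cref{thm:completion} gives an acyclic temporally connected graph $G$ on $n$ vertices with
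\[
L(G)\le\max\{6q+6,\ \log_2N+6\}\le\max\{12q,\ \log_2n+3\}\le L .
\]

Let $G'$ be a minimal spanner of $G$. It is acyclic and has lifetime at most $L$. It contains every critical edge of $H$, so its number of edges is at least
\[
\kappa q^2(2q+1)\ \ge\ 2\kappa q^3\ \ge\ \frac{nq}{216}\ \ge\ \frac{nL}{6480}.\qedhere
\]
\end{proof}

\paragraph{Larger Lifetimes.} By \Cref{thm:completion}, any acyclic graph on $h$ vertices with $\omega(h^{3/2})$ critical edges would improve \Cref{thm:simple}. Such a graph would have to differ from ours in the following way. All paths of $H_q$ move forward in one linear order of the vertices. Suppose that $p\ge1$ terminal pairs are joined by temporal paths with this property, and number the vertices $1,\dots,h$ in that order. For any integer $\Delta\ge1$, at most $h\Delta$ edges join numbers that differ by at most $\Delta$, and each path has at most $h/\Delta$ other edges. Every critical edge lies on one of the paths. Taking $\Delta=\lceil\sqrt p\,\rceil$ bounds the number of critical edges by $O(h\sqrt p)=O(h^{3/2})$. Whether every minimal acyclic temporally connected graph has $O(n^{3/2})$ edges remains open.

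\end{document}
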